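# Short proofs of Carathéodory approximation, finite sums of squares and finite realization on the noncommutative polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Pascoe and Pradhan proved three theorems on the noncommutative polydisc: a finite sum-of-squares formula for nonnegative hereditary rational functions, a finite realization formula, and a Carathéodory approximation theorem. We derive all three from one finite-dimensional separation lemma, by varying the inner product on a fixed vector space. The approximation theorem gets a direct proof, independent of the other two, with the error bound $2\|X\|^m$ in every matrix size. The sum-of-squares theorem is proved with singularities allowed anywhere.

## 1. Introduction

### Definitions

For a tuple $X=(X_1,\dots,X_d)$ of complex $n\times n$ matrices, put $\|X\|=\max_j\|X_j\|$. The *nc polydisc* $\mathfrak D$ is the set of tuples of all sizes with $\|X\|<1$.

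An *nc function* on $\mathfrak D$ assigns to each $X$ a matrix $f(X)$ of the same size, holomorphically in each size, and respects intertwinings:
$$\Gamma X_j=Y_j\Gamma\ \text{ for all } j\quad\Longrightarrow\quad \Gamma f(X)=f(Y)\Gamma .$$
It is a *Schur function* if $\|f(X)\|\le1$ on $\mathfrak D$.

A *rational expression* is built from scalars and noncommuting variables $x_1,\dots,x_d$ by sums, products and inverses. Its domain, assumed nonempty, is the set of matrix tuples at which all its inverses exist. Expressions that agree on their common domain represent the same *rational function*. A rational function defined on $\mathfrak D$ is *inner* if, in each size, its value at almost every tuple of unitaries is unitary.

We use the following elementary facts about the common domain $\Omega$ of finitely many expressions.

- $\Omega$ is nonempty, closed under direct sums and similarities, and Zariski open in each size.
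- In each size in which $\Omega$ is nonempty, it meets $\mathfrak D$ and contains almost every unitary tuple.
- An expression defined on $\Omega$ is zero if it vanishes on $\Omega\cap\mathfrak D$, or at all unitary tuples in $\Omega$.

The last two facts hold because a nonzero polynomial in the matrix entries cannot vanish on an open set, nor on a set of unitary tuples of positive measure. (Substituting $X_j=e^{iH_j}$ shows that it restricts to a nonzero real-analytic function on the connected manifold of unitary tuples.)

### Results

**Theorem A (approximation).** *Let $f$ be a Schur function on $\mathfrak D$ and let $m\ge1$. There is a rational inner function $\Theta_m$ such that*
$$\|f(X)-\Theta_m(X)\|\le 2\|X\|^m\qquad\text{for all }X\in\mathfrak D .$$

In particular, $\Theta_m\to f$ uniformly on $\{\|X\|\le\rho\}$ for each $\rho<1$. A compact subset of $\mathfrak D$ in the disjoint union topology involves only finitely many sizes, so it lies in such a set.

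**Theorem B (sums of squares).** *Let $a_i,b_i$ be finitely many rational expressions with common domain $\Omega$. Suppose that $q=\sum_i a_i^*b_i$ is positive semidefinite on $\Omega\cap\mathfrak D$. Then there are finitely many indices $j_k$ and rational expressions $r_k,s_l$, defined on $\Omega$, such that*
$$q=\sum_{k=1}^N r_k^*(1-x_{j_k}^*x_{j_k})\,r_k+\sum_{l=1}^L s_l^*s_l\qquad\text{on }\Omega. \tag{1}$$

**Theorem C (realization).** *Let $f$ be a rational function with $\|f(X)\|\le1$ at all points of $\mathfrak D$ where it is defined. Then*
$$f=A+B\Delta(1-D\Delta)^{-1}C,\qquad \Delta=\operatorname{diag}(x_{j_1},\dots,x_{j_N}), \tag{2}$$
*for some contraction $T=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ on $\mathbb C\oplus\mathbb C^N$. A rational function defined on $\mathfrak D$ is inner if and only if it has such a representation with $T$ unitary.*

### Previous work

Theorems B and C, and Theorem A without the error bound, are the main results of Bhattacharyya, Pascoe and Pradhan [BPP]. Theirs is the only proof of the full set of statements that I know. It has three stages.

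1. For Theorem B, they apply a descriptor realization and a GNS construction to $q(\rho X)$. They then let $\rho\to1$, using Carathéodory's convexity theorem and a noncommutative Montel theorem.
2. For Theorem C, they prove a polarization lemma and apply a lurking isometry.
3. For Theorem A, they quote a polynomial approximation theorem, apply Theorem C, and use finite unitary dilations, following [ABJK].

Several related results are known. Infinite-dimensional realizations of Schur functions are in [BGM, AM], and finite unitary realizations of rational inner power series are in [AK]. A hereditary Positivstellensatz for polynomials is in [AHKM]. Rational Positivstellensätze in hermitian variables are due to Pascoe [P] and, with singularities, to Volčič [V]. The singular case rests on an extension theorem for linear pencils, recently corrected in [JKV]. Interpolation at a matrix point by the poly-half-plane analogues of rational inner functions is treated in [HMVW], using completely positive maps.

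### What is new

The contribution is the proofs, together with the error bound in Theorem A.

- **Theorem A** is proved by interpolating $f$ at one nilpotent tuple and one vector. This needs no realization theorem, polynomial approximation or dilation, and it does not use Theorems B or C.
- **Theorem B** is proved by starting at a point already in the domain and moving it along a line, which can leave the domain only finitely often. This replaces the descriptor realization, the GNS construction and the limit $\rho\to1$. It handles singularities without an extension theorem.
- **Theorem C** needs no polarization lemma, because the certificate is obtained directly as an identity between coefficient matrices.

The tools in Section 2 are standard, and we prove them in full. Cone separation and the lurking isometry go back to Agler [A]; see [MP, HKM] for separation in the free setting. Nilpotent tuples were used for Carathéodory–Fejér interpolation in [K]. Formula (6) below is the difference formula of noncommutative calculus [KV]. The proofs use only linear algebra, separation in Euclidean space and elementary complex analysis.

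## 2. Three lemmas

Let $V\subseteq W$ be finite-dimensional complex vector spaces, and let $S_1,\dots,S_d:V\to W$ be linear maps. Call an inner product on $W$ *admissible* if
$$\|S_jv\|<\|v\|\qquad\text{for all } j \text{ and all } 0\ne v\in V .$$
In Lemmas 1 and 2 we assume that an admissible inner product exists.

Fix bases of $V$ and $W$, regard vectors as coordinate columns, and write $\dagger$ for the conjugate transpose. Let $E:V\to W$ be the inclusion. The admissible inner products are the forms $\langle b,a\rangle=a^\dagger Gb$ with
$$G\succ0,\qquad E^\dagger GE-S_j^\dagger GS_j\succ0\quad(1\le j\le d).$$

**Lemma 1.** *Let $a_i,b_i\in W$ satisfy $\sum_i\langle b_i,a_i\rangle\ge0$ for every admissible inner product. Then there are indices $j_k$, vectors $r_k\in V$ and nonzero vectors $s_l\in W$ such that*
$$\sum_i b_ia_i^\dagger=\sum_{k=1}^N\Big(r_kr_k^\dagger-(S_{j_k}r_k)(S_{j_k}r_k)^\dagger\Big)+\sum_{l=1}^L s_ls_l^\dagger . \tag{3}$$

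*Proof.* Put $Q=\sum_i b_ia_i^\dagger$, so that $\operatorname{tr}(GQ)\ge0$ for every admissible $G$. These $G$ form a nonempty open set of Hermitian matrices, so $Q$ is Hermitian.

The possible right sides of (3) form the convex cone $\mathcal K$ of matrices
$$K=P_0+\sum_{j=1}^d\big(EP_jE^\dagger-S_jP_jS_j^\dagger\big),\qquad P_0,\dots,P_d\succeq0 .$$
Fix an admissible $G_0$. There is a constant $c>0$ with $\operatorname{tr}(G_0K)\ge c\sum_{j=0}^d\operatorname{tr}P_j$. Hence the $P_j$ stay bounded along any convergent sequence in $\mathcal K$, and $\mathcal K$ is closed.

Suppose $Q\notin\mathcal K$. Then there is a Hermitian $H$ with $\operatorname{tr}(HQ)<0$ and $\operatorname{tr}(HK)\ge0$ on $\mathcal K$. The second condition says that $H\succeq0$ and $E^\dagger HE-S_j^\dagger HS_j\succeq0$ for all $j$. So $G=H+\varepsilon G_0$ is admissible for every $\varepsilon>0$. But $\operatorname{tr}(GQ)<0$ for small $\varepsilon$, a contradiction. ∎

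**Lemma 2.** *Let $u,p\in W$ satisfy $\|p\|\le\|u\|$ for every admissible inner product. Use Lemma 1 to write $uu^\dagger-pp^\dagger$ in the form (3). Then there is a unitary scalar matrix $U$ such that, in $W^{1+N+L}$,*
$$U\,(u,\ S_{j_1}r_1,\dots,S_{j_N}r_N,\ 0,\dots,0)^{\mathsf T}=(p,\ r_1,\dots,r_N,\ s_1,\dots,s_L)^{\mathsf T}. \tag{4}$$

*Proof.* Let $F_1$ and $F_2$ be the matrices whose columns are the vectors listed on the left and on the right, respectively. Identity (3) says that $F_1F_1^\dagger=F_2F_2^\dagger$. Hence $F_2=F_1U^{\mathsf T}$ for some unitary $U$. ∎

**Lemma 3.** *Let $U=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ be a unitary matrix with $A\in\mathbb C$. Let $\delta$ be a diagonal matrix, of the size of $D$, whose diagonal entries are nonempty words in $x_1,\dots,x_d$. Then*
$$\Theta=A+B\delta(1-D\delta)^{-1}C$$
*is a rational inner Schur function.*

*Proof.* On $\mathfrak D$ we have $\|D\delta\|<1$, so the Neumann series shows that $\Theta$ is an nc function. All leading principal block submatrices of $1-D\delta$ are invertible on $\mathfrak D$. Gaussian elimination therefore writes the entries of $y=(1-D\delta)^{-1}C$ as rational expressions defined on all of $\mathfrak D$.

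We have $U\binom{1}{\delta y}=\binom{\Theta}{y}$, and $U$ is unitary, so
$$1-\Theta^*\Theta=y^*(1-\delta^*\delta)\,y .$$
The right side is positive semidefinite on $\mathfrak D$. It is zero at every unitary tuple where $y$ is defined, hence at almost every unitary tuple. ∎

## 3. Proof of Theorem A

**Step 1: interpolate at one point.** Let $V=W$ be the space of nc polynomials modulo the span of the words of length at least $m$. Let $S_j$ be left multiplication by $x_j$. An inner product is admissible exactly when it makes every $S_j$ a strict contraction. One exists: make the words orthogonal, and give each word of length $k$ the norm $2^{-k}$.

Each admissible inner product makes $S=(S_1,\dots,S_d)$ a point of $\mathfrak D$ when written in an orthonormal basis. It therefore defines a contraction $f(S)$ on $W$. Because $f$ respects similarities, *the operator $f(S)$ is the same for all admissible inner products*. So the fixed vector $p=f(S)1$ satisfies $\|p\|\le\|1\|$ for all of them.

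Apply Lemma 2 with $u=1$. Let $\Theta$ be the rational inner function of Lemma 3 for the resulting $U$ and
$$\delta=\operatorname{diag}(x_{j_1},\dots,x_{j_N},\ \underbrace{x_1^m,\dots,x_1^m}_{L}).$$
Put $y=(r_1,\dots,r_N,s_1,\dots,s_L)^{\mathsf T}$. Since $S_1^m=0$, equation (4) reads
$$A1+B\delta(S)y=p,\qquad C1+D\delta(S)y=y .$$
Eliminating $y$ gives $p=\Theta(S)1$. Thus $g=f-\Theta$ is an nc function, bounded by $2$, with $g(S)1=0$.

**Step 2: apply the Schwarz lemma.** Fix $X\in\mathfrak D$, and expand $g(zX)=\sum_k g_kz^k$ on the disc $|z|\,\|X\|<1$. We claim that for every square matrix $J$ with $\|J\|\le1$,
$$g(J\otimes X)=\sum_k J^k\otimes g_k . \tag{5}$$
If $Jv=\lambda v$ with $v\ne0$, then $\xi\mapsto v\otimes\xi$ intertwines $\lambda X$ with $J\otimes X$, so the two sides agree on every $v\otimes\xi$. This proves (5) for diagonalizable $J$, and continuity gives the general case.

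Now let $J$ be the nilpotent Jordan block of size $m$. All words of length at least $m$ vanish at $J\otimes X$. So for any vector $\eta$, the map $\Gamma h=h(J\otimes X)\eta$ is well defined on $W$. It intertwines $S$ with $J\otimes X$ and sends $1$ to $\eta$. Therefore
$$g(J\otimes X)\eta=\Gamma g(S)1=0 .$$
Since $\eta$ was arbitrary, (5) gives $g_0=\dots=g_{m-1}=0$. The Schwarz lemma for $z\mapsto g(zX)$, evaluated at $z=1$, yields $\|g(X)\|\le2\|X\|^m$. ∎

## 4. Proof of Theorem B

Let $\mathcal R$ be the algebra of functions on $\Omega$ given by rational expressions defined on all of $\Omega$.

**Step 1: choose $V$ and $W$.** For each $a\in\mathcal R$ there are finitely many $u_\nu,v_\nu\in\mathcal R$ and indices $j_\nu$ such that
$$a(Y)-a(Z)=\sum_\nu u_\nu(Y)\,(Y_{j_\nu}-Z_{j_\nu})\,v_\nu(Z) \tag{6}$$
for all $Y,Z\in\Omega$ of equal size. Indeed, this holds for scalars and variables, and it passes to sums. It passes to products and inverses because
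$$\begin{aligned}(ab)(Y)-(ab)(Z)&=a(Y)\,[b(Y)-b(Z)]+[a(Y)-a(Z)]\,b(Z),\\ a(Y)^{-1}-a(Z)^{-1}&=-a(Y)^{-1}\,[a(Y)-a(Z)]\,a(Z)^{-1}.\end{aligned}$$

Fix a formula (6) for each $a_i$ and each $b_i$, and let $V$ be the span of all the $v_\nu$ that occur. Let $W\subseteq\mathcal R$ be the span of $V$, $x_1V,\dots,x_dV$ and the $a_i,b_i$. Define $S_j:V\to W$ by $S_jv=x_jv$.

**Step 2: embed $W$ at one point.** There are a point $Z\in\Omega\cap\mathfrak D$, of some size $n$, and a vector $\xi\in\mathbb C^n$ such that $h\mapsto h(Z)\xi$ is injective on $W$.

To see this, choose $(Z,\xi)$ so that the kernel has least dimension. If the kernel contained some $h\ne0$, we could pick $Z'\in\Omega\cap\mathfrak D$ and $\xi'$ with $h(Z')\xi'\neq0$. The pair $(Z\oplus Z',\xi\oplus\xi')$ would then have a smaller kernel.

Identify $W$ with its image in $\mathbb C^n$. Then $S_j$ is the restriction of $Z_j$ to $V$. In particular, the standard inner product is admissible.

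**Step 3: move the point.** Take any admissible inner product on $W$, and extend it to $\mathbb C^n$. Norms and adjoints in this step refer to the extension. Let $\Pi$ be the orthogonal projection onto $V$, and put
$$Y_j(t)=Z_j\Pi+t\,Z_j(1-\Pi),\qquad t\in\mathbb C .$$
This line has three properties.

- Each $Y_j(t)$ agrees with $Z_j$ on $V$.
- Admissibility gives $\|Y(0)\|<1$, so $\|Y(t)\|<1$ for small $t$.
- Since $Y(1)=Z\in\Omega$ and $\Omega$ is Zariski open, $Y(t)\in\Omega$ for all but finitely many $t$.

Choose $t$ so that $Y=Y(t)$ lies in $\Omega$ and $\|Y\|<1$. Written in an orthonormal basis, $Y$ is a point of $\Omega\cap\mathfrak D$, so $q(Y)\succeq0$.

The vectors $v_\nu(Z)\xi$ lie in $V$, where $Y$ and $Z$ agree. By (6), $a_i(Y)\xi=a_i(Z)\xi$ and $b_i(Y)\xi=b_i(Z)\xi$. Hence
$$\sum_i\langle b_i,a_i\rangle=\sum_i\langle b_i(Y)\xi,\,a_i(Y)\xi\rangle=\langle q(Y)\xi,\xi\rangle\ge0 .$$

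**Step 4: conclude.** Lemma 1 now gives (3). Fix $X\in\Omega$. For $a,b\in W$, the matrix $a(X)^*b(X)$ is linear in $b$ and conjugate-linear in $a$. So there is a linear map that sends each coefficient matrix $ba^\dagger$ to $a(X)^*b(X)$. Applying it to (3) gives (1) at $X$. ∎

## 5. Proof of Theorem C

**Contractive functions.** Represent $f$ by an expression with domain $\Omega$, and apply Steps 1–3 of Section 4 to $q=1-f^*f$. They show that the vectors $1,f\in W$ satisfy $\|f\|\le\|1\|$ for every admissible inner product.

Apply Lemma 2 with $u=1$ and $p=f$. Let $T=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ be the upper left corner of $U$ of size $1+N$, which is a contraction. With $r=(r_1,\dots,r_N)^{\mathsf T}$, the first $1+N$ rows of (4) read
$$A+B\Delta r=f,\qquad C+D\Delta r=r .$$
Eliminating $r$ gives (2) on $\Omega\cap\mathfrak D$, and hence as an identity of rational functions.

**Inner functions.** If (2) holds with $T$ unitary, then $f$ is inner by Lemma 3.

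Conversely, let $f$ be inner. Represent it by an expression defined at the scalar point $0$, so that its domain $\Omega$ is nonempty in every size. By continuity, $f(X)$ is unitary at every unitary tuple $X\in\Omega$.

We first check that $f$ is contractive. For a unitary tuple $X\in\Omega$, the rational matrix function $z\mapsto f(zX)$ has no poles in the open unit disc. It is unitary at all but finitely many points of the circle, so it has no poles there either. The maximum principle gives $\|f(\rho X)\|\le1$ for $0\le\rho<1$. By continuity this holds for all unitary tuples $X$.

By the singular value decomposition, every point of $\mathfrak D$ has coordinates $\rho R_j\Sigma_jR_j'$, where $\rho<1$, the $R_j,R'_j$ are unitary, and the $\Sigma_j$ are diagonal contractions. The maximum principle in the diagonal entries of the $\Sigma_j$ now gives $\|f\|\le1$ on $\mathfrak D$.

The construction for contractive functions therefore applies. By Step 4 of Section 4, its vectors $r_k,s_l$ satisfy (1) with $q=1-f^*f$. At a unitary tuple in $\Omega$, this identity reduces to $\sum_l s_l^*s_l=0$. So each $s_l$ vanishes at all unitary tuples in $\Omega$, and is therefore zero. The $s_l$ in Lemma 1 are nonzero, so $L=0$. Thus $T=U$ is unitary. ∎
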